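\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Regret}{\mathsf{Regret}}
\newcommand{\SubE}{\mathsf{SubE}}
\newcommand{\Ym}{Y_{\max}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\hat}{\widehat}
\renewcommand{\Im}{\operatorname{Im}}

\title{Minimax optimality of unconstrained minimum-distance estimators for Poisson empirical Bayes}
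\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Poisson empirical Bayes with a prior on $[0,h]$, Jana, Polyanskiy and Wu showed that minimum-distance estimators, such as the nonparametric maximum likelihood estimator (NPMLE), attain the minimax regret $\frac1n(\frac{\log n}{\log\log n})^2$ when they are given $h$. For the unconstrained estimators, their bound is larger by a factor $\frac{\log n}{\log\log n}$. We remove this factor, with no additional assumption on the distance. We also determine the minimax regret up to absolute constants for all $1\le h\le\log n$, and show that the unconstrained estimators attain it throughout this range. In $d$ dimensions we prove lower bounds that match the known upper bounds for bounded and for subexponential priors, which confirms a conjecture of the same authors.
\end{abstract}

\noindent\textbf{Keywords:} Empirical Bayes; Poisson mixtures; NPMLE; Adaptation; Minimax regret.

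\section{Introduction}\label{sec:intro}

Let $\theta_1,\dots,\theta_n$ be drawn independently from an unknown prior $G$ on $\RR_+$, and suppose that we observe $Y_i\sim\mathrm{Poi}(\theta_i)$. The marginal law of an observation and the posterior mean of its parameter are
\begin{equation}\label{eq:bayes}
f_G(y)=\int f_\theta(y)\,G(d\theta),\quad f_\theta(y)=e^{-\theta}\frac{\theta^y}{y!},
\qquad
\hat\theta_G(y)=(y+1)\frac{f_G(y+1)}{f_G(y)}.
\end{equation}
An empirical Bayes (EB) procedure \cite{Rob56} learns the rule $\hat\theta_G$ from the data. Its regret is the amount by which its mean squared error exceeds that of $\hat\theta_G$. In the $g$-modeling approach one fits a prior $\hat G$ and uses $\hat\theta_{\hat G}$. The standard choice of $\hat G$ is the NPMLE \cite{KW56}, which maximizes the likelihood over all priors on $\RR_+$ and has no tuning parameter.

Jana, Polyanskiy and Wu \cite{JPW} analyzed a class of minimum-distance estimators that contains the NPMLE. For priors on a fixed interval $[0,h]$, their Theorem~3 bounds the regret by
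\begin{itemize}
\item $O\big(\frac1n(\frac{\log n}{\log\log n})^2\big)$ if the fit is constrained to priors on $[0,h]$;
\item $O\big(\frac1n(\frac{\log n}{\log\log n})^3\big)$ if the fit is unconstrained.
\end{itemize}
The first rate is minimax optimal \cite{PW21}. In applications, however, $h$ is unknown. It is therefore natural to ask whether the unconstrained estimator pays for not knowing it.

We show that it does not. Define
\begin{equation}\label{eq:K}
K=K(n,h)=h+\frac{\log n}{\log(e+h^{-1}\log n)},
\end{equation}
which is of order $\frac{\log n}{\log\log n}$ for fixed $h$. Every unconstrained estimator in the class of \cite{JPW} has regret $O(hK^2/n)$, and no procedure does better for any $1\le h\le\log n$. The lower bound extends to $d$ dimensions, where it reads $hK^{d+1}/n$.

The difficulty is that $\hat G$ may have light atoms far to the right of $h$. They barely affect the Hellinger error of $f_{\hat G}$, but they can make $\hat\theta_{\hat G}(y)$ as large as $K$ near the end of the sample. The argument of \cite{JPW} then multiplies the whole Hellinger error, of order $K/n$, by $K^2$. We use the optimality conditions of $\hat G$ instead. They provide an entire function that is nonnegative on $\RR_+$ and has a double zero at each positive atom of $\hat G$. A distant double zero forces some Taylor coefficients of this function to be large. We bound those coefficients by dividing by a Stieltjes transform of $\hat G-G$, and the positivity of $\hat G$ keeps the divisor away from zero. As a result, $K^2$ multiplies only the sampling error in a few cells at the end of the sample.

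\subsection{Related works}

For fixed $h$, the Robbins estimator attains the optimal rate \cite{BGR13,PW21}, and so does the monotone empirical risk minimizer of \cite{JPTW23}. Neither needs $h$, but neither is in general the Bayes rule of a fitted prior. Shen and Wu \cite{SW26} treated the NPMLE under heavy-tailed priors, up to logarithmic factors. Kang, Polyanskiy and Teh \cite{KPT26} extended the optimal rates to polynomial functions of $\theta$. To our knowledge, the optimal rate for bounded priors was known only for minimum-distance procedures that use $h$.

A similar gap appears in the Gaussian model. Building on the regret--Hellinger inequality of Chen and Wu \cite{CW26}, Hundrieser and Manole \cite{HM26} showed that the constrained NPMLE has optimal regret, and that the unconstrained one is optimal up to a factor $(\log\log n)^2$. Han, Shen and Wu \cite{HSW26} discuss the difficulty of localizing the support of the unconstrained NPMLE.

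The first-order conditions for the NPMLE go back to \cite{S76,L83}. Polyanskiy and Wu \cite{PW20} applied complex analysis to them in order to count atoms. The Hellinger bound \eqref{eq:hell} and the reduction in Lemma~\ref{lmm:crude} are from \cite{JPW}.

The one-dimensional lower bounds of \cite{PW21} apply Assouad's lemma to perturbations of a Gamma prior. Multivariate lower bounds were conjectured in \cite{JPW,JPTW23}, and \cite{KPT26} reports that none was known for $d>1$. We also use Assouad's lemma, with perturbations built from Legendre polynomials by moment matching.

\subsection{Organization}
Section~\ref{sec:results} states the one-dimensional results. Section~\ref{sec:upper} derives the upper bound from a local estimate, Lemma~\ref{lmm:local}. Section~\ref{sec:multi} states and proves the lower bound in every dimension. Appendix~\ref{app:opt} develops the optimality conditions, and Appendix~\ref{app:local} proves the local estimate.

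\subsection{Notations}
We write $\cP(\Theta)$ for the set of priors on $\Theta$. The class $\SubE_d(s)$ consists of the priors on $\RR_+^d$ with $G(\theta_i\ge t)\le2e^{-t/s}$ for all $i$ and all $t>0$. For pmfs $p,q$, let $H^2(p,q)=\sum(\sqrt p-\sqrt q)^2$ and $\chi^2(p\|q)=\sum(p-q)^2/q$. Let $\Ym=\max_iY_i$, and let $p_n$ be the empirical distribution of the sample. We set $\hat\theta_{\delta_0}\equiv0$. Except in Section~\ref{sec:multi}, the constants $c,C$ and those implied by $\lesssim$ depend only on $c_1,c_2$ in Assumption~\ref{as:2}.

\section{Problem formulation and results}\label{sec:results}

\subsection{Minimum-distance estimators}
Let $\dist(p\|q)\ge0$ be a function of two pmfs on $\ZZ_+$ that vanishes exactly when $p=q$. The unconstrained minimum-distance estimator is
\begin{equation}\label{eq:est}
\hat G=\operatorname*{argmin}_{Q\in\cP(\RR_+)}\dist(p_n\|f_Q).
\end{equation}
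We work under the two assumptions of \cite{JPW}.

\begin{assumption}\label{as:1}
We have $\dist(p\|q)=t(p)+\sum_y\ell(p(y),q(y))$, where $\ell(0,\cdot)=0$ and, for $x>0$, the function $\ell(x,\cdot)$ is finite, strictly decreasing and strictly convex on $(0,1]$.
\end{assumption}

\begin{assumption}\label{as:2}
There are $c_1,c_2>0$ with $c_1H^2(p,q)\le\dist(p\|q)\le c_2\chi^2(p\|q)$ for all $p,q$.
\end{assumption}

They hold for $H^2$, for $\chi^2$, and for the Kullback--Leibler divergence, which gives the NPMLE. By \cite[Theorem~1]{JPW}, the minimizer \eqref{eq:est} exists, is unique, and is supported on $[0,\Ym]$.

\subsection{Main results}
The regret on a fresh observation and the regret on the training sample are
\begin{align*}
\Regret(\hat G;G)&=\EE\sum_y f_G(y)\big(\hat\theta_{\hat G}(y)-\hat\theta_G(y)\big)^2,\\
\Regret^{\rm in}(\hat G;G)&=\EE\,\frac1n\sum_{i=1}^n\big(\hat\theta_{\hat G}(Y_i)-\hat\theta_G(Y_i)\big)^2.
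\end{align*}
By orthogonality, each is the corresponding mean squared error minus the Bayes risk. The minimax regret over a class $\mathcal G$ is
\[
R_n^*(\mathcal G)=\inf_{\hat\theta}\sup_{G\in\mathcal G}\EE\sum_yf_G(y)\big(\hat\theta(y)-\hat\theta_G(y)\big)^2,
\]
where the infimum is over all rules learned from $Y_1,\dots,Y_n$.

\begin{theorem}[Empirical Bayes]\label{thm:main}
Let $\dist$ satisfy Assumptions~\ref{as:1} and~\ref{as:2}, and let $\hat G$ be the unconstrained estimator \eqref{eq:est}. There is $C=C(c_1,c_2)$ such that, for all $n\ge2$, $h\ge1$ and $G\in\cP([0,h])$,
\[
\Regret(\hat G;G)+\Regret^{\rm in}(\hat G;G)\le C\,\frac{hK^2}{n}.
\]
\end{theorem}

\begin{theorem}[Minimax lower bound]\label{thm:lower}
There are absolute constants $c,n_0>0$ such that, for all $n\ge n_0$ and $1\le h\le\log n$,
\[
R_n^*(\cP([0,h]))\ge c\,\frac{hK^2}{n}.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
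\item For fixed $h>0$, Theorem~\ref{thm:main} gives $O\big(\frac1n(\frac{\log n}{\log\log n})^2\big)$. For general $h\ge1$, the bound of \cite[Theorem~3(a)]{JPW} is $\bar K^3/n$ with $\bar K=\min\{h\frac{\log n}{\log\log n},h+\log n\}$. Since $h\le K\lesssim\bar K$, our bound is never worse.

\item Together, the theorems show that for $1\le h\le\log n$,
\[
R_n^*(\cP([0,h]))\asymp\frac hn\left(\frac{\log n}{\log(e+h^{-1}\log n)}\right)^2,
\]
and that a single estimator attains this rate for all such $h$.

\item We make no claim of optimality for $h\gg\log n$, and some restriction on $h$ is necessary. Take $G=(1-\frac1n)\delta_1+\frac1n\delta_h$ with $h\ge C\log n$. Thresholding at $h/2$ shows that the Bayes risk is at most $h^2/n^2$. With probability bounded away from zero we have $\Ym\le h/2$, and then $\hat\theta_{\hat G}\le h/2$ everywhere. Hence $\Regret(\hat G;G)\gtrsim h^2/n$ for large $n$, whereas $h^{3/2}/n$ is attainable up to logarithmic factors \cite{SW26}.
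\end{enumerate}
\end{remark}

\section{Proof of regret upper bound}\label{sec:upper}

Fix $h\ge1$ and $G\in\cP([0,h])$. If $G=\delta_0$, both regrets vanish, so we assume $f_G>0$ on $\ZZ_+$. Abbreviate
\begin{gather*}
f=f_G,\qquad g=f_{\hat G},\qquad p=p_n,\qquad w=f+g,\qquad \hat\theta=\hat\theta_{\hat G},\\
\chi_y=\frac{(p(y)-f(y))^2}{f(y)},\qquad \cE=\sum_y\chi_y,\qquad L=\sum_y(f(y)+p(y))\big(\hat\theta(y)-\hat\theta_G(y)\big)^2.
\end{gather*}
We must show $\EE L\lesssim hK^2/n$. Note that $\hat\theta$ is nondecreasing and bounded by $\Ym$.

By Assumption~\ref{as:2} and the definition of $\hat G$, every prior $Q$ satisfies
\begin{equation}\label{eq:hell}
H^2(p,g)+H^2(p,f_Q)+H^2(g,f_Q)\lesssim\chi^2(p\|f_Q).
\end{equation}
In particular, the squared Hellinger distances between $p$, $f$ and $g$ are all $O(\cE)$. Since $\hat\theta_G\le h$, we also have $f(y+1)\le\frac h{y+1}f(y)$ and $f(y)\le h^y/y!$. Consequently,
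\begin{equation}\label{eq:decay}
f(y)\ge\frac{a!}{y!}h^{y-a}f(a)\ge\frac ahf(a)\qquad\text{for }y<a,\ a\ge4h.
\end{equation}
The second inequality holds because $h^y/y!$ is unimodal in $y$, equals $1$ at $y=0$, and is at most $1$ at $y=a-1$.

\subsection{A deterministic regret bound}

\begin{lemma}\label{lmm:crude}
Let $T\ge\Ym$ and $h\le B\le T$. Then
\[
\sum_{y\le T:\ \hat\theta(y)\le B}f(y)\big(\hat\theta(y)-\hat\theta_G(y)\big)^2\lesssim BT\,H^2(f,g),
\qquad
L\lesssim T^2\big(H^2(f,g)+H^2(f,p)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bayes},
\[
\sqrt{f(y)}\Big(\sqrt{\hat\theta(y)}-\sqrt{\hat\theta_G(y)}\Big)
=\sqrt{\hat\theta(y)}\,(\sqrt f-\sqrt g)(y)+\sqrt{y+1}\,(\sqrt g-\sqrt f)(y+1).
\]
Multiplying by $\sqrt{\hat\theta(y)}+\sqrt{\hat\theta_G(y)}\le2\sqrt B$, squaring and summing gives the first bound. For the second, take $B=T$ and use $p\le2f+2(\sqrt p-\sqrt f)^2$ and $\sum_{y>T}f(y)\le H^2(f,p)$.
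\end{proof}

Let $A=A(c_1,c_2)$ be a sufficiently large constant. In the rest of this subsection, $b$ and $T$ are integers such that
\begin{equation}\label{eq:H}
Ah\le b\le T\le2b,\qquad\Ym\le T,\qquad f(b)\ge A\cE.
\end{equation}
Let $\cN=\sum_{y\ge b}\chi_y$ be the sampling error in the cells from $b$ onward. By \eqref{eq:hell},
\begin{equation}\label{eq:regular}
f(y)\ge A\cE/2\quad\Longrightarrow\quad p(y),g(y)\in[f(y)/2,\,2f(y)].
\end{equation}
By \eqref{eq:decay}, this applies to every $y\le b$. The next lemma is the core of the paper and is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lmm:local}
Assume \eqref{eq:H}. Let $a$ be an integer in $[b,T]$ with $\hat\theta(a)\ge Ah$ and
\begin{equation}\label{eq:heavy}
f(a)\ge\max\{Ah\cE/T,\ 4\chi_a\}.
\end{equation}
Then $g(a+1)\ge4f(a+1)$ and $f(a)\hat\theta(a)^2\lesssim hT\cE+T^2\cN$.
\end{lemma}

\begin{proposition}\label{prop:det}
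Under \eqref{eq:H}, we have $L\lesssim hT\cE+T^2\cN$.
\end{proposition}

\begin{proof}
We have $p(y)\le2f(y)$ for $y\le b$, and $p(y)\le2f(y)+2\chi_y$ for all $y$. So it suffices to bound $\sum_yf(y)(\hat\theta(y)-\hat\theta_G(y))^2$.

The terms with $y>T$ contribute at most $T^2\cN$, because $\chi_y=f(y)$ there. The terms with $y\le T$ and $\hat\theta(y)<Ah$ contribute $O(hT\cE)$ by Lemma~\ref{lmm:crude}. The remaining indices, if there are any, form an interval $[a_0,T]$. By \eqref{eq:regular}, $\hat\theta(y)\le4h$ for $y<b$, so $a_0\ge b$.

Let $a\in[a_0,T]$. If \eqref{eq:heavy} fails at $a$, then $\sum_{y\ge a}f(y)\le2f(a)\lesssim h\cE/T+\cN$, which bounds all the terms with $y\ge a$ together. If \eqref{eq:heavy} holds, Lemma~\ref{lmm:local} bounds the term $y=a$. We may therefore assume that \eqref{eq:heavy} holds at $a_0$, and it remains to treat $y\ge a_0+2$. Since $g(a_0+1)\ge4f(a_0+1)$, we have $f(a_0+1)\le H^2(f,g)\lesssim\cE$. Hence $\sum_{y\ge a_0+2}f(y)\lesssim h\cE/T$, and these terms contribute $O(hT\cE)$.
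\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

With $x=h^{-1}\log n$ we have $K/h=1+x/\log(e+x)\gtrsim\sqrt{e+x}$. Hence there is an integer $K_1\asymp K$, with $K_1\ge4K$, such that
\begin{equation}\label{eq:tail}
f(y)\le(eh/y)^y\le n^{-2}e^{-y}\qquad\text{for }y\ge K_1.
\end{equation}
Let $T_0=\lceil A'(h+\sqrt K)\rceil$ for a large constant $A'\ge4A$. Enlarging $K_1$ by a constant factor, we may assume $T_0\le K_1$. Let $T$ be the least integer $T\ge T_0$ with $f(T+1)\le K^{-4}/n$. By \eqref{eq:tail}, $T\le K_1$. Define
\[
\Omega=\{\Ym\le T,\ \cE\le K^5/n\}.
\]
We have $\sum_{y>T}f(y)\le2K^{-4}/n$ and $\EE\chi_y\le1/n$. Therefore $\EE[\cE\one_{\{\Ym\le T\}}]\lesssim T/n$, and the union bound and Markov's inequality give $\PP(\Omega^c)\lesssim K^{-4}$.

\paragraph{On $\Omega$.}
If $T=T_0$, Lemma~\ref{lmm:crude} gives $\EE[L\one_\Omega]\lesssim T^3/n\lesssim hK^2/n$.

Otherwise $f(T)>K^{-4}/n$. Put
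\[
J=\left\lceil\frac{\log(AK^9)}{\log(T/2h)}\right\rceil,\qquad b=T-J.
\]
For $A'$ large we have $J\le T/2$. Thus $f(b)\ge(T/2h)^Jf(T)\ge AK^5/n$, and \eqref{eq:H} holds on $\Omega$. Moreover $J\lesssim h$. Indeed, $J\lesssim1$ if $h\le K^{1/4}$, and $J\lesssim1+\log K\lesssim h$ otherwise. It follows that $\EE[\cN\one_\Omega]\le(J+3)/n\lesssim h/n$. Proposition~\ref{prop:det} now gives $\EE[L\one_\Omega]\lesssim hT^2/n\lesssim hK^2/n$.

\paragraph{Outside $\Omega$.}
On $\{\Ym>K_1\}$ we have $L\le2\Ym^2$. By \eqref{eq:tail}, this event contributes $O(1/n)$.

On $\{\Ym\le K_1\}$ we apply \eqref{eq:hell} with $Q=(1-\frac1n)G+\frac1nU$, where $U$ is uniform on $\{0,\dots,K_1\}$. Then $f_Q\ge f/2$ and $\sum(f-f_Q)^2/f_Q\lesssim1/n$. Also $f_Q(y)\gtrsim K^{-3/2}/n$ for $y\le K_1$, by Stirling's formula. Lemma~\ref{lmm:crude} gives $L\lesssim K^2\Xi$ on this event, where
\[
\Xi=\frac1n+\sum_{y\le K_1}\frac{(p(y)-f(y))^2}{f_Q(y)}.
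\]
Since $\EE(p(y)-f(y))^4\le3f(y)^2/n^2+f(y)/n^3$, each summand has $L^2$ norm $O(K^{3/4}/n)$. Hence $(\EE\Xi^2)^{1/2}\lesssim K^2/n$. By Cauchy--Schwarz,
\[
\EE\big[L\one_{\Omega^c\cap\{\Ym\le K_1\}}\big]\lesssim K^2\cdot\frac{K^2}n\cdot K^{-2}=\frac{K^2}n.
\]
This completes the proof.\qed

\section{Lower bounds in one and multiple dimensions}\label{sec:multi}

Now let $G$ be a prior on $\RR_+^d$, and let the coordinates of $Y$ be independent $\mathrm{Poi}(\theta_i)$ variables given $\theta\sim G$. The $i$th coordinate of the Bayes rule is $(y_i+1)f_G(y+e_i)/f_G(y)$. We define $R_n^*$ with the squared Euclidean norm. Theorem~\ref{thm:lower} is the case $d=1$ of part (a) below.

\begin{theorem}\label{thm:multi}
Let $d\ge1$ and $s>0$.
\begin{enumerate}[label=(\alph*)]
\item For $n\ge n_0(d)$ and $1\le h\le\log n$, we have $R_n^*(\cP([0,h]^d))\ge c(d)\,hK^{d+1}/n$.
\item For $n\ge n_0(d,s)$, we have $R_n^*(\SubE_d(s))\ge c(d,s)(\log n)^{d+2}/n$.
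\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $d$, $h\ge1$ and $s$, upper bounds of the same orders are given in \cite[Theorem~6]{JPW} and \cite[Theorem~2]{JPTW23}. The minimax regrets are therefore
\[
\Theta\Big(\frac1n\Big(\frac{\log n}{\log\log n}\Big)^{d+1}\Big)
\qquad\text{and}\qquad
\Theta\Big(\frac{(\log n)^{d+2}}n\Big),
\]
so the bounds conjectured in those papers to be nearly optimal have the exact minimax order. We do not know whether the \emph{unconstrained} minimum-distance estimator attains the first rate when $d\ge2$. The proof of Lemma~\ref{lmm:local} is specific to one variable.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Constants in this proof may depend on $d$. Let $m=8\lfloor K/(192d)\rfloor$. Since $K/h\to\infty$ as $h^{-1}\log n\to\infty$, there is $\eta\in(0,1)$ such that $m\asymp K$ and $m\ge2^{21}h$ whenever $1\le h\le\eta\log n$. We first treat this range. There $K\log(K/h)\le3\log n$, so
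\begin{equation}\label{eq:m}
(m/h)^{md}\le n^{1/8}.
\end{equation}

\paragraph{Dual polynomials.}
Let $\mathsf L_k$ be the Legendre polynomial on $[0,1]$. It satisfies $|\mathsf L_k|\le1$ and $\int_0^1\mathsf L_k^2=1/(2k+1)$. Its coefficient of $t^j$ is $\mathsf L_{k,j}=(-1)^{k-j}\binom kj\binom{k+j}j$, so $|\mathsf L_{k,j}|\le8^k$. For $0\le j\le m$, define
\[
\varphi_j=\frac1{j+1}\sum_{k\le m}(2k+1)\mathsf L_{k,j}\mathsf L_k,\qquad
\omega_j(l)=(l+1)\int_0^1t^l\varphi_j(t)\,dt.
\]
Then $|\varphi_j|\le32^m$ on $[0,1]$, and so $|\omega_j(l)|\le32^m$ for all $l$. Expanding $t^l$ in Legendre polynomials shows that $\omega_j(l)=\one_{\{l=j\}}$ for $l\le m$.

Put $\pi(l)=e^{-h}h^l/(l+1)!$. For $m/4\le j\le m/2$ we have $\sum_{l>m}\pi(l)\le(2h/m)^{m/2}\pi(j)\le32^{-2m}\pi(j)$. Therefore
\begin{equation}\label{eq:leak}
\sum_l\pi(l)\omega_j(l)^2\le2\pi(j).
\end{equation}

\paragraph{The priors.}
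Let $\cX$ be the set of $x\in\ZZ^d$ with $m/4\le x_i\le m/2$ for all $i$ and with $x_1$ even. Then $|\cX|\ge(m/8)^d$. Set
\[
\bar f(y)=n^{-1/2}\prod_i\pi(y_i),\qquad\delta_x=\frac{2^{-d-3}}{\sqrt{n\bar f(x)}}.
\]
For $x\in\cX$ we have $\pi(x_i)\ge(h/em)^m$. Using $|\cX|\le2^{md}$ and \eqref{eq:m}, we get for $n\ge256$
\[
32^{md}\sum_{x\in\cX}\delta_x\le n^{-1/4}\big(64\sqrt{em/h}\big)^{md}\le n^{-1/8}\le\tfrac12.
\]
For $v\in\{\pm1\}^{\cX}$, let $G_v$ have the density
\[
n^{-1/2}h^{-d}e^{\sum_i(\theta_i-h)}\Big(1+\sum_{x\in\cX}v_x\delta_x\prod_i\varphi_{x_i}(\theta_i/h)\Big)
\]
on $(0,h]^d$, and put its remaining mass at the origin. The density is nonnegative and has total mass at most $\frac32n^{-1/2}$. The mixture $f_v=f_{G_v}$ satisfies $f_v(0)\ge\frac12$ and
\[
f_v(y)=\bar f(y)\Big(1+\sum_{x\in\cX}v_x\delta_x\prod_i\omega_{x_i}(y_i)\Big)\ge\tfrac12\bar f(y),\qquad y\ne0.
\]

\paragraph{Assouad's argument.}
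Let $v$ and $v'$ differ only at $x$. By \eqref{eq:leak},
\[
\sum_{y\ne0}\frac{(f_v(y)-f_{v'}(y))^2}{\bar f(y)}\le2^{d+2}\delta_x^2\bar f(x).
\]
By Cauchy--Schwarz, the same bound holds for $(f_v(0)-f_{v'}(0))^2$. Thus $\chi^2(f_v\|f_{v'})\le1/(8n)$, and the two laws of the sample are within $1/4$ in total variation.

For $x\in\cX$, the point $x-e_1$ is nonzero and lies in $[0,m]^d\setminus\cX$. Hence $f_v(x-e_1)=\bar f(x-e_1)=\frac{x_1+1}h\bar f(x)$. The first coordinate of the Bayes rule at $x-e_1$ is therefore $\frac{x_1h}{x_1+1}(1+v_x\delta_x)$. We keep only these terms of the regret, average over uniform $v$, and apply the two-point bound to each $x$. Every rule then has average regret at least a constant times
\[
\sum_{x\in\cX}\bar f(x-e_1)\Big(\frac{x_1h}{x_1+1}\Big)^2\delta_x^2\asymp|\cX|\,\frac{mh}n\asymp\frac{hK^{d+1}}n.
\]

This proves (a) for $h\le\eta\log n$. For $\eta\log n<h\le\log n$, use the subclass $\cP([0,\eta\log n]^d)$, for which the bound has the same order.

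For (b), take $h=\min\{\eta,s/2\}\log n$. Then $G_v(\theta_i\ge t)\le\frac32n^{-1/2}\one_{\{t\le h\}}\le2e^{-t/s}$ for $t>0$. So $G_v\in\SubE_d(s)$, and the claim follows from $K\ge h$.
\end{proof}

\appendix

\section{First-order optimality condition}\label{app:opt}

In both appendices, implied constants do not depend on $A$. We first show that Assumptions~\ref{as:1} and~\ref{as:2} control the slopes of $\ell$, even though $\ell$ need not be differentiable.

\begin{lemma}\label{lmm:slope}
There are $\kappa\in(0,c_2]$ and $\epsilon_0=\epsilon_0(c_1,c_2)>0$ with the following property. For $x\in[0,1)$ and $x'\in(0,1)$, let
\[
\ell^*(x,x')=\ell(x,x')-\ell(x,x)+\kappa(x'-x),
\]
and let $\psi$ be a subgradient of $\ell^*(x,\cdot)$ at $x'$. Then $\psi\le c_2$, $\psi\cdot(x'-x)\ge0$, and
\[
|\psi|\lesssim\xi+\xi^2\quad\text{with }\xi=\frac{|x-x'|}{x'(1-x')},
\qquad
|\psi|\gtrsim\frac{|x-x'|}{x+x'}\quad\text{if }x,x'\le\epsilon_0.
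\]
\end{lemma}

\begin{proof}
Let $x_1,x_2>0$ with $x_1+x_2<1$. Compare the pmf $(x_1,x_2,1-x_1-x_2)$ with $(x_1+\epsilon,x_2-\epsilon,1-x_1-x_2)$. Their distance is $O(\epsilon^2)$. So the right derivative of $\ell(x_1,\cdot)$ at $x_1$ equals the left derivative of $\ell(x_2,\cdot)$ at $x_2$. Hence $\ell(x,\cdot)$ is differentiable at $x$, with a derivative $-\kappa<0$ that does not depend on $x\in(0,1)$.

It follows that $\ell^*\ge0$, which gives the sign of $\psi$, and that $\psi=0$ if $x=x'$. Also, $\dist(q\|q')=\sum_y\ell^*(q(y),q'(y))$ for pmfs with common finite support or with $q$ finitely supported and $q'$ positive, provided that all masses are less than $1$. Apply Assumption~\ref{as:2} to $(x,\frac{1-x}2,\frac{1-x}2)$ and $(x',\frac{1-x'}2,\frac{1-x'}2)$; the same formula holds for this pair when $x=0$. We get
\[
\ell^*(x,x')\le c_2\frac{(x-x')^2}{x'(1-x')},\qquad
\ell^*(x,x')+2\ell^*\big(\tfrac{1-x}2,\tfrac{1-x'}2\big)\ge c_1(\sqrt x-\sqrt{x'})^2.
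\]
The first inequality, with $x=0$ and $x'\to0$, gives $\kappa\le c_2$. Since $\ell(x,\cdot)$ is nonincreasing, $\psi\le\kappa$.

For $x,x'\le\epsilon_0$, the first inequality bounds the second term of the second one by $O((x-x')^2)\le\frac{c_1}2(\sqrt x-\sqrt{x'})^2$. By convexity,
\[
|\psi||x-x'|\ge\ell^*(x,x')\ge\tfrac{c_1}2(\sqrt x-\sqrt{x'})^2,
\]
which is the lower bound on $|\psi|$.

Finally, let $x''$ be obtained by moving $x'$ away from $x$ by the amount $\min\{|x-x'|,x'(1-x')/2\}$. Then $|\psi||x''-x'|\le\ell^*(x,x'')\le8c_2(x-x')^2/(x'(1-x'))$, which is the upper bound.
\end{proof}

\begin{lemma}\label{lmm:cert}
Assume \eqref{eq:H}. There is a sequence $u(y)=\psi(y)-\lambda$, constant for $y>T$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The entire function $P(z)=\sum_yu(y)z^y/y!$ is nonnegative on $\RR_+$ and vanishes on the support of $\hat G$. Moreover $\sum_yu(y)f(y)\lesssim\cE$.
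\item We have $\psi(y)\le c_2$ for all $y$. For $y\ge b$, the sign of $\psi(y)$ is that of $g(y)-p(y)$, and at such $y$
\[
\frac{|g-p|}{g+p}\lesssim|\psi|\lesssim\frac{|g-p|(g+p)}{g^2}.
\]
\item We have $\lambda^2f(b)\lesssim2^{-b}\cE$. In particular $|\lambda|\lesssim2^{-A/2}$.
\item With $S=\{y:\max\{f(y),p(y)\}\le8g(y)\}$, we have $\sum_{y\in S}u(y)^2w(y)\lesssim\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:regular}, $p$ and $g$ are positive at $0$ and $1$. So $p(y)<1$ and $0<g(y)<1$ for all $y$. The objective in \eqref{eq:est} is a convex function of finitely many coordinates, is finite near $g$, and is minimized at $g$ over a convex set. Hence there are subgradients $\psi(y)$ of $\ell^*(p(y),\cdot)$ at $g(y)$ such that
\[
\sum_y\psi(y)(f_Q(y)-g(y))\ge0\qquad\text{for every prior }Q.
\]
Here $\psi(y)=\kappa$ when $p(y)=0$.

Put $\lambda=\sum\psi g$. Taking $Q=\delta_\theta$ gives $e^{-\theta}P(\theta)\ge0$. The integral of this function against $\hat G$ is $\sum ug=0$, so it vanishes on the support of $\hat G$. By convexity,
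\[
\sum uf=\sum\psi(f-g)\le\dist(p\|f)-\dist(p\|g)\le c_2\cE.
\]
This proves (i).

Since $\cE\le f(b)\le h^b/b!\le2^{-b}$, we have $p(y),g(y)\le\epsilon_0$ for $y\ge b$. So (ii) follows from Lemma~\ref{lmm:slope}. The upper bound in (ii) holds for all $y\ge1$, because $g(y)\le1/e$ there.

We turn to (iii). Let $q=1-f(0)$. By \eqref{eq:decay}, $q\ge f(1)\ge2^bf(b)\ge A\cE$. Apply \eqref{eq:hell} to the events $\{0\}$ and $\{0\}^c$. This gives $g(0)\asymp f(0)$, $1-g(0)\asymp q$ and $|p(0)-g(0)|\lesssim\sqrt{\cE f(0)q}$. By Lemma~\ref{lmm:slope},
\begin{equation}\label{eq:psi0}
|\psi(0)|\lesssim\sqrt{\cE/(f(0)q)}.
\end{equation}
Write $\lambda=\psi(0)g(0)+\lambda'$, where $\lambda'$ is the sum over $y\ge1$.

The indices with $p(y)\le4g(y)$ contribute $O(\sum|p-g|)=O(\sqrt\cE)$ to $\lambda'$. If $p(y)>4g(y)$, then $y\le T$ and $\psi(y)\le0$. The inequality $P(y)\ge0$ then gives $|\psi(y)|f_y(y)\le c_2+|\lambda|$, and so $|\psi(y)|\lesssim\sqrt T(1+|\lambda|)$. These indices have total $g$-mass $O(\cE)$, and $T\cE\le1$. Hence $|\lambda'|\lesssim\sqrt\cE(1+|\lambda|)$. Since $\cE$ is small, \eqref{eq:psi0} yields
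\[
|\lambda|\lesssim\sqrt{\cE/q},\qquad|\lambda'|\lesssim\sqrt\cE.
\]
This implies (iii).

For (iv), if $y\in S$ and $y\ge1$, then $\psi^2w\lesssim(\sqrt g-\sqrt p)^2$ at $y$. Also $\lambda^2\sum_{y\ge1}w(y)\lesssim\lambda^2q\lesssim\cE$. Finally, $u(0)=\psi(0)(1-g(0))-\lambda'$, so $u(0)^2w(0)\lesssim\cE$ by \eqref{eq:psi0}.
\end{proof}

\section{Proof of Lemma~\ref{lmm:local}}\label{app:local}

Let $u$ and $P$ be as in Lemma~\ref{lmm:cert}, and write $P_y=u(y)/y!$.

\subsection{Comparing $g$ with $f$}

By \eqref{eq:decay} and \eqref{eq:heavy}, every $y<a$ has $f(y)\ge A\cE/2$. Hence $y\in S$ and $|u(y)|\lesssim\sqrt{\cE/f(y)}$. Also \eqref{eq:heavy} gives $|p(a)-f(a)|\le f(a)/2$.

We claim that $g(a)\ge f(a)/4$. If not, then $g(a)<p(a)/2$, so $u(a)\le-c$ by Lemma~\ref{lmm:cert}(ii) and (iii). Evaluate $P$ at $\theta=\epsilon a$. Using $u\le C$ for the terms above $a$, and \eqref{eq:decay} for those below, we get
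\[
0\le a!\,\theta^{-a}P(\theta)\le-c+C\sum_{j\ge1}\epsilon^j+C\sqrt{\frac\cE{f(a)}}\sum_{j\ge1}\Big(\frac{\sqrt{ah}}{\epsilon a}\Big)^j.
\]
Fix $\epsilon$ so small that the middle term is at most $c/2$. For large $A$, the last term is $O(\epsilon^{-1}A^{-1/2})$ by \eqref{eq:heavy}. This is a contradiction, and the claim follows. In particular $a\in S$.

For $y\ge a$ we have $\hat\theta(y)\ge A\hat\theta_G(y)$. By \eqref{eq:bayes},
\begin{equation}\label{eq:over}
g(y)\ge4^{y-a}f(y)\qquad\text{for }y>a.
\end{equation}
This proves the first assertion of the lemma.

Let $y>a$. If $p(y)\le g(y)/2$, then $c\le u(y)\le C$. Otherwise $p(y)\ge2f(y)$, and $|u|\lesssim p^2/g^2\lesssim(p-f)^2/g^2$ at $y$. By \eqref{eq:over}, we have $(p-f)^2/g\le4^{a-y}\chi_y$ at $y$, and $\sum_{y>a}g(y)\lesssim H^2(f,g)$. Therefore
\begin{equation}\label{eq:upper}
u(y)\ge c-C\,\frac{4^{a-y}\chi_y}{g(y)}\quad(y>a),\qquad\sum_{y>a}|u(y)|g(y)\lesssim\cE.
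\end{equation}

We now pass to moments. Let $\mu=e^{-\theta}G$, $\hat\mu=e^{-\theta}\hat G$ and $\nu=\hat\mu-\mu$. Their $y$th moments are $m_y=y!f(y)$, $\hat m_y=y!g(y)$ and $\nu_y=\hat m_y-m_y$. Set
\[
M_y=m_y+\hat m_y,\qquad\sigma_y=\sqrt{y!M_y},\qquad\rho_y=\sigma_{y+1}/\sigma_y,\qquad\rho=\rho_{a-1}.
\]
Moment sequences are log-convex, so $\rho_y$ is increasing in $y$. By Lemma~\ref{lmm:cert}(iv), \eqref{eq:hell} and \eqref{eq:upper},
\begin{equation}\label{eq:norms}
\sum_{y\le a}(P_y\sigma_y)^2\lesssim\cE,\qquad\sum_y(\nu_y/\sigma_y)^2\lesssim\cE,\qquad\sum_{y>a}|P_y|\hat m_y\lesssim\cE.
\end{equation}
We also have $M_a\le5\hat m_a$ and $\hat m_{a+1}=\hat\theta(a)\hat m_a\ge AhM_a/5$.

\subsection{Choice of a radius}

For $r>0$, define
\[
V(r)=\int\frac{\theta^{a+2}}{(\theta+r)^2}\,d\hat\mu,\qquad\Gamma(r)=V(r)+\max\{-\nu_a,0\}\le M_a.
\]
The function $\Gamma$ is nonincreasing. The function $r^2\Gamma(r)$ increases continuously from $0$, and its limit is at least $\hat m_{a+2}\ge A^2h^2M_a/5$. So there is $r_0$ with $r_0^2\Gamma(r_0)=100h^2M_a$, and $r_0\ge10h$.

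Since $\sum_{i\ge0}2^{-i/2}<4$, a measure argument in $\log r$ gives $r\in[r_0,e^4r_0]$ such that
\begin{equation}\label{eq:gap}
\rho_{a-2^i}\notin\big[r,\ r\exp(2^{-i/2})\big)\qquad\text{for all integers $i\ge0$ with }2^i\le a.
\end{equation}
Fix this $r$, and write $V=V(r)$ and $\Gamma=\Gamma(r)$. Then
\begin{equation}\label{eq:r}
100h^2M_a\le r^2\Gamma\lesssim h^2M_a,\qquad r\Gamma\le r\sqrt{\Gamma M_a}\lesssim hM_a\lesssim\hat m_{a+1}.
\end{equation}
By Cauchy--Schwarz,
\[
\int_{\theta\le2r}\theta^{a+1}d\hat\mu\le3r\int\frac{\theta^{a+1}}{\theta+r}\,d\hat\mu\le3r\sqrt{V\hat m_a}\lesssim hM_a.
\]
For large $A$ this is at most $\hat m_{a+1}/2$. Thus
\begin{equation}\label{eq:far}
\int_{\theta>2r}\theta^{a+1}d\hat\mu\ge\tfrac12\hat m_{a+1},\qquad\int_{\theta>2r}\theta^a\,d\hat\mu\le3V,
\end{equation}
where the second inequality is immediate from the definition of $V$.

The first inequality gives $\hat m_{a+2}\ge r\hat m_{a+1}$, and log-convexity extends this to higher moments. Since $\hat\mu$ is supported on $[0,T]$, the two together give $hM_a\lesssim\hat m_{a+1}\le6TV\lesssim Th^2M_a/r^2$. We conclude that
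\begin{equation}\label{eq:growth}
\hat m_{y+1}\ge r\hat m_y\quad(y>a),\qquad r^2\lesssim hT.
\end{equation}

Let $k\in[0,a]$ be the integer such that $\rho_y<r$ for $y<k$ and $\rho_y\ge r$ for $k\le y<a$. Put
\[
\Delta=\sum_{j=1}^{a-k}(j+1)|\nu_{a-j}|r^j.
\]
Let $1\le j\le a-k$, and choose $i$ with $2^i\le j<2^{i+1}$. By \eqref{eq:gap}, $\rho_{a-l}\ge r\exp(2^{-i/2})$ for $1\le l\le2^i$. Hence
\[
\sigma_{a-j}r^j=r\sigma_{a-1}\prod_{l=2}^j\frac r{\rho_{a-l}}\le r\sigma_{a-1}\,e^{1-\sqrt{j/2}}.
\]
With \eqref{eq:norms}, this gives
\begin{equation}\label{eq:Delta}
\Delta\lesssim r\sigma_{a-1}\sqrt\cE.
\end{equation}

\subsection{Dividing by a Stieltjes transform}

\begin{lemma}\label{lmm:divide}
If $\nu_a\le V/2$ and $\Delta\le\Gamma/8$, then $|P_{a-j}|\lesssim j^2r^j\,\cE/\Gamma$ for $1\le j\le a$.
\end{lemma}

\begin{proof}
For nonreal $z=re^{\mathrm i\phi}$, define
\[
\Phi(z)=z^{a+2-k}\int\frac{\theta^k}{\theta-z}\,d\nu
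=\int\frac{z\,\theta^{a+1}}{\theta-z}\,d\nu-\sum_{i=k}^a\nu_iz^{a+1-i}.
\]

\emph{Step 1: $\Phi$ is large.}
Let $U=\int\theta^{a+2}|\theta-z|^{-2}d\hat\mu$ and $I=U-\nu_a$. Since $U\ge V\ge2\nu_a$, we have $I\ge\Gamma/2$ and $U+|\nu_a|\le3I$. We use the identities
\[
\Im\frac{z\theta}{\theta-z}=\frac{\theta^2\Im z}{|\theta-z|^2},\qquad\frac d{dz}\frac{z\theta}{\theta-z}=\frac{\theta^2}{(\theta-z)^2},
\]
and the bound $|\Im z^{j+1}|\le(j+1)r^j|\Im z|$.

The measure $\mu$ contributes at most $h^2m_a/(r-h)^2\le\Gamma/81$ to each of $|\Im\Phi/\Im z|$ and $|\Phi'|$, by \eqref{eq:r}. The terms with $i<a$ contribute at most $\Delta\le\Gamma/8$ to each. Therefore
\[
|\Phi(z)|\ge\tfrac12r|\sin\phi|\,I,\qquad|\Phi'(z)|\le4I.
\]
Let $W(\phi)=z\sin^2\phi/\Phi(z)$, extended by zero at $\phi=0,\pi$. These bounds give $|W|\lesssim|\sin\phi|/\Gamma$ and $|W'|\lesssim1/\Gamma$. So $W$ is Lipschitz on the circle. By Parseval and Cauchy--Schwarz, its Fourier coefficients have $\ell^1$ norm $O(1/\Gamma)$.

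\emph{Step 2: $P\Phi$ is small.}
Let $F(z)=z^{-a-1}P(z)\Phi(z)$. Write
\[
\frac{\theta^kz^{-k}P(z)}{\theta-z}=\frac{P(\theta)}{\theta-z}+\sum_yP_y\frac{\theta^kz^{y-k}-\theta^y}{\theta-z}.
\]
Expand each quotient in the sum as a finite geometric series, multiply by $z$, and integrate against $\nu$. Since $P$ vanishes on the support of $\hat\mu$, we obtain
\begin{equation}\label{eq:F}
F(z)=\sum_{j\ge0}z^{-j}\int\theta^jP\,d\mu+\sum_{y\le i<k}P_y\nu_iz^{y-i}-\sum_{k\le i<y}P_y\nu_iz^{y-i}.
\end{equation}
All the series converge absolutely on $|z|=r$, because $r>h$, $\nu$ has compact support and $u$ is bounded. We claim that every Fourier coefficient of $F$ on this circle is $O(\cE)$.

For the first sum, Lemma~\ref{lmm:cert}(i) gives $0\le r^{-j}\int\theta^jP\,d\mu\le\int P\,d\mu\lesssim\cE$.

In the other two sums, a Fourier coefficient collects the pairs $(y,i)$ with a fixed difference $y-i$. If $y\le a$, the choice of $k$ gives $r^{y-i}\sigma_i\le\sigma_y$ in both sums. So these pairs contribute $O(\cE)$ by Cauchy--Schwarz and \eqref{eq:norms}.

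Now let $y>a$. By \eqref{eq:r} and \eqref{eq:growth},
\begin{equation}\label{eq:Gammar}
\Gamma r^{y-a}\lesssim\hat m_y.
\end{equation}
For $k\le i\le a$, the hypotheses give $|\nu_i|r^{a-i}\le\Gamma$. For $a<i<y$, we have $|\nu_i|\le\hat m_i$ by \eqref{eq:over}. In both cases $|\nu_i|r^{y-i}\lesssim\hat m_y$. So these pairs contribute $O(\sum_{y>a}|P_y|\hat m_y)=O(\cE)$, and the claim is proved.

\emph{Step 3: division.}
We have $z^{-a}P(z)\sin^2\phi=F(z)W(\phi)$. By Steps 1 and 2, the Fourier coefficients of this function are $O(\cE/\Gamma)$. With $x_y=P_yr^{y-a}$, this means
\[
|x_{y-2}-2x_y+x_{y+2}|\lesssim\cE/\Gamma\qquad(y\ge2).
\]
For $y>a$ we have $|x_y|\lesssim\cE/\Gamma$, by \eqref{eq:Gammar} and \eqref{eq:norms}. Solving the recursion downward from $x_{a+1},\dots,x_{a+4}$ gives $|x_{a-j}|\lesssim j^2\cE/\Gamma$.
\end{proof}

\subsection{Using the double zeros}

For a threshold $\tau\ge2r$ to be chosen, let
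\[
\beta_y=\int_{\theta>\tau}\theta^{y+1}d\hat\mu,\qquad\Lambda=\sum_{j=1}^aj\,|P_{a-j}|\,\beta_{a-j}.
\]
By \eqref{eq:far} and the support of $\hat\mu$,
\begin{equation}\label{eq:beta}
\beta_{a-j}\le3V\tau^{1-j}\quad(j\ge1),\qquad\beta_a\le3TV,\qquad\beta_y\le T\,y!\,g(y).
\end{equation}
Since $P\ge0$ on $\RR_+$, both $P$ and $P'$ vanish at every positive atom of $\hat G$. Integrating $\theta P$ and $\theta^2P'$ against $\hat\mu$ over $\{\theta>\tau\}$ gives
\[
\sum_yP_y\beta_y=0,\qquad\sum_y(y-a)P_y\beta_y=0.
\]
For $y>a$, \eqref{eq:upper} and \eqref{eq:beta} give $P_y\beta_y\ge c\beta_y/y!-CT4^{a-y}\chi_y$. The two identities therefore imply
\begin{equation}\label{eq:two}
P_a\beta_a\le\Lambda+CT\cN,\qquad\frac{\beta_{a+1}}{(a+1)!}\lesssim\Lambda+T\cN.
\end{equation}

Put
\[
X=\frac{\beta_a}{\sigma_a},\qquad Z=\frac1{\sigma_a}\int_{2r<\theta\le\tau}\theta^{a+1}d\hat\mu.
\]
By $M_a\le5\hat m_a$ and \eqref{eq:far},
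\begin{equation}\label{eq:target}
f(a)\hat\theta(a)^2\le25\,\frac{m_a}{M_a}\cdot\frac{\hat m_{a+1}^2}{\sigma_a^2}\lesssim\frac{m_a}{M_a}(X^2+Z^2).
\end{equation}
Cauchy--Schwarz gives $\beta_a^2\le\beta_{a-1}\beta_{a+1}$, so \eqref{eq:two} yields $X^2\lesssim T(V/M_a)(\Lambda+T\cN)$. Since $V\le M_a$ and $rV\lesssim hM_a$, we obtain
\begin{equation}\label{eq:enough}
\Lambda\lesssim r\cE\quad\Longrightarrow\quad X^2\lesssim hT\cE+T^2\cN.
\end{equation}
We finish by considering three cases.

\paragraph{Case 1: $\nu_a\le V/2$ and $\Delta\le\Gamma/8$.}
Take $\tau=2r$, so that $Z=0$. By Lemma~\ref{lmm:divide} and \eqref{eq:beta}, $\Lambda\lesssim r\cE\sum_jj^32^{-j}\lesssim r\cE$. Now apply \eqref{eq:enough} and \eqref{eq:target}.

\medskip
In the remaining cases we take $\tau=2\max\{r,\rho\}$. By \eqref{eq:norms} and the monotonicity of $\rho_y$, we have $|P_{a-j}|\lesssim\sqrt\cE\,\rho^{j-1}/\sigma_{a-1}$. Also, $Z=0$ unless $\tau=2\rho$. Hence \eqref{eq:beta} and \eqref{eq:far} give
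\begin{equation}\label{eq:LZ}
\Lambda\lesssim\sqrt\cE\,\frac V{\sigma_{a-1}},\qquad Z\lesssim\frac V{\sigma_{a-1}}.
\end{equation}

\paragraph{Case 2: $\nu_a\le V/2$ and $\Delta>\Gamma/8$.}
By \eqref{eq:Delta}, $V/\sigma_{a-1}\lesssim r\sqrt\cE$. So $\Lambda\lesssim r\cE$, and $Z^2\lesssim r^2\cE\lesssim hT\cE$ by \eqref{eq:growth}. Again apply \eqref{eq:enough} and \eqref{eq:target}.

\paragraph{Case 3: $\nu_a>V/2$.}
Here $V\lesssim\sigma_a\sqrt\cE$ by \eqref{eq:norms}, so $Z\lesssim\rho\sqrt\cE$. A bound of this size suffices in \eqref{eq:target}, because
\begin{equation}\label{eq:rho}
\frac{m_a}{M_a}\rho^2=\frac{a\,m_a}{M_{a-1}}\le ah\le hT.
\end{equation}
It remains to bound $X$. Let $\zeta=\nu_a/M_a=(g(a)-f(a))/w(a)>0$. If $|p(a)-f(a)|\le(g(a)-f(a))/2$, then $\psi(a)\ge c\zeta$ by Lemma~\ref{lmm:cert}(ii).

Suppose that this inequality holds and that $|\lambda|\le c\zeta/2$. Then $P_a\gtrsim\zeta/a!\gtrsim V/\sigma_a^2$. By \eqref{eq:two} and \eqref{eq:LZ},
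\[
\frac{VX}{\sigma_a}\lesssim\sqrt\cE\,\frac V{\sigma_{a-1}}+T\cN.
\]
Multiply by $\sigma_aX/V=\beta_a/V$, which is at most $3T$. This gives $X^2\lesssim\rho\sqrt\cE\,X+T^2\cN$. Hence $X^2\lesssim\rho^2\cE+T^2\cN$, which suffices by \eqref{eq:rho}.

If one of the two conditions fails, then
\[
\frac V{\sigma_a}\le2\zeta\sqrt{w(a)}\lesssim\sqrt{\chi_a}+|\lambda|\sqrt{w(a)}.
\]
Since $X\le3TV/\sigma_a$ and $f(a)\le f(b)$, Lemma~\ref{lmm:cert}(iii) gives
\[
\frac{m_a}{M_a}X^2\lesssim T^2\big(\chi_a+\lambda^2f(a)\big)\lesssim T^2\cN+T^22^{-b}\cE\lesssim T^2\cN+\cE.
\]
In every case $f(a)\hat\theta(a)^2\lesssim hT\cE+T^2\cN$. This proves Lemma~\ref{lmm:local}.\qed

\end{document}
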